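\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
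\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Notation and conventions}

\begin{document}

\title{Grothendieck--Serre across split double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an unramified regular semilocal ring, generically trivial torsors under reductive groups are trivial: this case of the Grothendieck--Serre conjecture is due to \v{C}esnavi\v{c}ius and Fedorov for totally isotropic groups and to Liu in general. We extend it to the semilocal rings of hypersurfaces $xy=f$ over an unramified regular ring $S$. Here $x$ is a smooth parameter, $f$ cuts out an arbitrary relative divisor on $\{x=0\}$, and the group is an arbitrary reductive $S$-group. These rings may be regular and ramified, and they may be singular along a locus of any codimension $\ge 2$. We make the group constant by a versal torsor, move a rational curve through the double point into general position by a shear, and descend a modification of the torsor along the contraction of this curve. Examples show that the result fails for groups that are defined only on the hypersurface, and also when $\{x=0\}$ is singular.
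\end{abstract}

\maketitle
\tableofcontents

\section{The Grothendieck--Serre conjecture on the hypersurfaces $xy=f$}

The subject of this article is the range of validity of the following prediction, which goes back to \cite{Ser58}, \cite{Gro58}, and \cite[remarques 1.11 a)]{Gro68}.

\begin{conj}[Grothendieck--Serre]\label{conj:GS}
If $R$ is a regular semilocal ring and $G$ is a reductive $R$-group, then the map $H^1(R,G)\to H^1(\Frac(R),G)$ has trivial kernel.
\end{conj}

Call a Noetherian algebra over a Dedekind ring $\cO$ \emph{unramified} if it is flat and has geometrically regular fibers. \v{C}esnavi\v{c}ius and Fedorov \cite[Theorem 1.2]{CF23} proved the conjecture for unramified $R$ when $G^{\ad}$ is totally isotropic, and Liu \cite{Liu26} removed the condition on $G$. Both proofs fiber the base in smooth curves. We show that the conclusion persists at a large class of points where no such fibration exists, most of which are not even regular.

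\begin{thm}[Theorem \ref{thm:final}]\label{thm:main}
Let $S$ be an unramified algebra over a Dedekind ring $\cO$, let $x\in S$ be a nonzerodivisor such that $S/(x)$ is also unramified, and let $f\in S$ be a nonzerodivisor on every $\cO$-fiber of $S/(x)$. For every semilocalization $R$ of
\[
S[y]/(xy-f)
\]
and every reductive $S$-group $G$, we have
\[
\Ker\bigl(H^1(R,G)\to H^1(\Frac(R),G)\bigr)=\{*\}.
\]
\end{thm}

For $x=1$ the ring $R$ is an arbitrary unramified semilocal ring and $G$ is an arbitrary reductive $R$-group, so the theorems of \v{C}esnavi\v{c}ius--Fedorov and of Liu are special cases. There is no assumption on the isotropy of $G$, on the residue fields, or on the singularities of the divisor $\{x=f=0\}$, which may be reducible or nonreduced. Theorem \ref{thm:main} applies, for instance, to the semilocal rings of
\begin{itemize}
\item the varieties $xy=F(z_1,\dotsc,z_n)$ with $F\neq0$, over any field and for any reductive group over that field; they include the split $A_m$ surface singularities, the cones over isotropic smooth quadrics, and hypersurfaces with nonisolated singularities;
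\item the schemes $xy+g(z_1,\dotsc,z_n)=p$ over $\bZ$, where $g\in(z_1,\dotsc,z_n)^2$ is nonzero modulo the prime $p$, at points of characteristic $p$; here the local ring at the origin is regular and \emph{ramified}, so we obtain cases of Conjecture \ref{conj:GS} itself for groups of every type.
\end{itemize}
It also implies that the Grothendieck--Serre property survives blowing up a smooth scheme along an arbitrary relative divisor of a smooth subscheme, see Corollary \ref{cor:blowup}.

The earlier results closest to ours are the following; see \cite{Ces22b} and \cite{CF23} for fuller accounts.
\begin{enumerate}[label=(\roman*)]
\item For regular rings that contain a field, Conjecture \ref{conj:GS} is a theorem of Fedorov--Panin \cite{FP15} and Panin \cite{Pan20}. Their geometric method originates in the work of Colliot-Th\'el\`ene--Ojanguren \cite{CTO92} on constant groups.
\item\label{it:unr} For unramified rings, the results of \cite{CF23} and \cite{Liu26} were preceded by the case of quasi-split groups \cite{Ces22a} and by the case of constant groups, that is, groups defined over $\cO$, due to Guo--Liu \cite{GL23} (see also \cite{PS24}).
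\item For possibly ramified regular rings, the conjecture is known for tori \cite{CTS87}, in dimension one \cite{Guo22}, for quasi-split groups over local rings of dimension two \cite{Guo26}, and for special orthogonal groups when $2$ is invertible \cite{Tur26}.
\item For singular rings, its conclusion already fails for $\PGL_n$ on normal surfaces, as in Ojanguren's example \cite{Oja74}.
\end{enumerate}
Of these cases, our proof uses only the constant one in \ref{it:unr}. It has three main steps.
\begin{enumerate}[label=(\arabic*)]
\item In \S\ref{sec:constant} we observe that $G$ becomes constant once we adjoin variables to $S$ and enlarge $\cO$. This uses the classical versal torsor $\GL_N\to\GL_N/H$. For $x=1$, this step alone derives Liu's theorem from that of Guo--Liu.
\item The scheme $xy=f$ is an open in the blowup of $\Spec S$ along $(x,f)$, and the fibers of this blowup are points or projective lines. In \S\ref{sec:descent} we show that a torsor defined on the \emph{whole} blowup descends to $S$ after a modification that avoids a prescribed finite set. The first of our two modifications is of the kind used on $\bP^1$ in \cite{FP15} and \cite[\S3]{CF23}. The second removes the remaining degree along a divisor that is not flat over the base. Thanks to it we need no reduction to simply connected groups; the reduction in \cite[Proposition 5.1]{CF23} relies on regularity.
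\item Our torsor is given only near finitely many points, and it need not extend along the exceptional lines through them. In \S\ref{sec:excision} we follow the strategy of \cite{GL23} to replace $\Spec S$ by an affine space. The hypersurface then has the shear automorphisms studied in \cite{KZ99} and \cite{AKZ12}. In \S\ref{sec:proof} we use a generic shear to present it as an open in a different blowup, whose exceptional lines lie in the domain of the torsor.
\end{enumerate}

The statement that one would hope for next allows every reductive $R$-group. It is false, already on the cone $xy=z^2$ over $\bC$, and the smoothness of $\{x=0\}$ cannot be dropped either, see \S\ref{sec:limits}. We do not treat those $f$ that vanish on a component of a fiber of $S/(x)$, and our method does not reach general ramified regular rings.

\begin{conv}\label{conv}
Fields count as Dedekind rings, and reductive groups have connected fibers. A \emph{semilocal ring of} a scheme is its semilocalization at finitely many points that lie in an affine open. We write $k_s$ for the residue field of a point $s$. For a semilocal ring $A$ and a finite tuple of variables $T$, we write $A(T)$ for the semilocalization of $A[T]$ at the ideals $\fm A[T]$ with $\fm\subset A$ maximal. If $\cO$ is semilocal and $p$ is a point of an $\cO$-scheme $X$, then $p(T)\in X_{\cO(T)}$ is the generic point of the fiber of $X_{\cO[T]}$ over $p$. Thus, if $R$ is the semilocal ring of $X$ at points $p_j$, then $R(T)$ is the semilocal ring of $X_{\cO(T)}$ at the $p_j(T)$.

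We will use the following results.
\begin{enumerate}[label=(\Alph*)]
\item\label{in:GL} \cite[Theorem 1.1]{GL23}. For a reductive group $G$ over a Dedekind ring $\cO$, every generically trivial $G$-torsor over a semilocal ring of an integral smooth $\cO$-scheme is trivial.
\item\label{in:P1} \cite[Theorem 3.5]{CF23}, after Panin--Stavrova. For a reductive group $G$ over a semilocal ring $A$, the pullbacks of a $G$-torsor over $\bP^1_A$ along any two $A$-points are isomorphic.
\item\label{in:emb} \cite[Lemmas 2.6 and 2.7]{CF23}. Let $C$ be a smooth affine curve over a semilocal ring $A$ and let $Y\subset C$ be an $A$-quasi-finite closed subscheme. Assume that $\#Y(k')\le\#k'$ for every finite field $k'$ that extends the residue field of a maximal ideal of $A$. Then there are affine opens $C'\subset C$ and $V\subset\bA^1_A$, with $C'$ containing the closed fibers of $Y$, and an \'etale $A$-map $\varphi\colon C'\to V$ that identifies $Y\cap C'$ with a closed subscheme $Y'\subset V$ such that $\varphi^{-1}(Y')=Y\cap C'$.
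\item\label{in:exc} Excision, see \cite[Proposition 4.2.1]{Ces22b}. Let $W'\to W$ be an \'etale map of Noetherian schemes that is an isomorphism over a closed $Z\subset W$. A $G$-torsor over $W$ amounts to $G$-torsors over $W'$ and over $W\setminus Z$ together with an isomorphism of their pullbacks to $W'\setminus Z$.
\item\label{in:CTS} \cite[th\'eor\`eme 6.13]{CTS79}. For a reductive group $G$ over a regular local ring of dimension $2$, every $G$-torsor over the punctured spectrum extends over the closed point.
\end{enumerate}
\end{conv}

\section{Passing to constant groups}\label{sec:constant}

We will adjoin variables to $R$ three times, so we first check that this is harmless. The argument is the usual passage from a relative curve to the projective line.

\begin{lemma}\label{lem:Nagata}
Let $G$ be a reductive group over a Noetherian semilocal ring $A$. If a $G$-torsor $E$ over $A$ becomes trivial over $A(T)$, then it is trivial.
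\end{lemma}

\begin{proof}
By induction, we may assume that $T$ is a single variable. Then $E$ is trivial over $A[T,1/g]$ for some $g$ that is nonzero modulo every maximal ideal of $A$. Hence the pullback of $E$ to $\bP^1_A$ is trivial away from an $A$-finite closed subscheme $Z$. We enlarge $Z$ to contain the section $s=\{T=0\}$ and choose an affine open $C\subset\bP^1_A$ containing $Z$.

By \cite[Lemma 6.1]{Ces22a}, used in the same way in the proof of \cite[Theorem 4.3]{CF23}, some affine open neighborhood of $Z$ in $C$ has a finite \'etale cover to which $s$ lifts and in which the preimage of $Z$ satisfies the counting condition of \ref{in:emb}. We replace $C$ by this cover, $s$ by its lift, and $Z$ by its preimage. Since $Z$ is finite, the open $C'$ supplied by \ref{in:emb} contains $Z$, and $Z'=\varphi(Z)\subset\bA^1_A$ is closed in $\bP^1_A$. By \ref{in:exc}, the torsor $E_{C'}$ and the trivial torsor over $\bP^1_A\setminus Z'$ glue to a torsor over $\bP^1_A$. Its pullback along $\varphi\circ s$ is $E$ and its pullback along $\infty$ is trivial, so we conclude by \ref{in:P1}.
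\end{proof}

\begin{defn}\label{def:triple}
An \emph{admissible triple} $(M,x,f)$ over a semilocal Dedekind domain $\cO$ consists of an integral smooth affine $\cO$-scheme $M$ and of functions $x\ne0$ and $f$ on $M$ such that $V(x)$ is $\cO$-smooth and $\Delta=V(x,f)$ is an $\cO$-flat effective Cartier divisor in $V(x)$. Both may be empty. The \emph{hypersurface} of the triple is
\[
X=\Spec\bigl(\sO(M)[y]/(xy-f)\bigr)\xrightarrow{\ \pi\ }M.
\]
\end{defn}

Since $f$ is a nonzerodivisor modulo $x$, the coordinate ring of $X$ is the subring $\sO(M)[f/x]$ of $\sO(M)[1/x]$. In particular, $X$ is integral, $X[1/x]\cong M[1/x]$, and $X$ depends only on the closed subschemes $\Delta\subset V(x)\subset M$.

\begin{prop}\label{prop:constant}
It suffices to prove Theorem \ref{thm:main} when $\cO$ is a semilocal domain with infinite residue fields, $R$ is a semilocal ring of the hypersurface of an admissible triple over $\cO$, and $G$ is a reductive $\cO$-group.
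\end{prop}

\begin{proof}
After localizing and passing to connected components, we may assume that $\cO$ and $S$ are semilocal domains. Then $R$ is a domain as well. By Popescu's theorem \cite[Tag 07GC]{SP}, the ring $S$ is a filtered colimit of smooth $\cO$-algebras $S_i$, which we may take to be domains, and $x$, $f$, $G$ descend to some $S_i$.

Let $\fm\subset S$ be a maximal ideal that contains $x$. As $S/(x)$ is also ind-smooth, the conormal sequence of $S\to S/(x)$ is short exact with flat cokernel, so $dx\neq0$ in $\Omega_{S/\cO}\otimes k_\fm$. Thus, $dx$ does not vanish at the image of $\fm$ in $\Spec S_i$, and $V(x)$ is a smooth divisor there. The local ring of the fiber of this divisor is a domain in which $f$ is nonzero, so $f$ cuts out an $\cO$-flat Cartier divisor near that point \cite[Tag 062Y]{SP}. After inverting an element of $S_i$ that is a unit in $S$, we therefore obtain an admissible triple. The ring $R$ is the colimit of semilocal rings $R_i$ of the resulting hypersurfaces, and a torsor over $R$ with a section over some nonzero $R[1/r]$ descends to some $R_i$ together with this section. So we may assume that $R$ is the semilocal ring at points $p_j$ of the hypersurface $X$ of an admissible triple $(M,x,f)$, and that $G$ is an $M$-group.

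Let $G_0$ be the split $\bZ$-group of the same type as $G$. A pinning identifies $\Aut(G_0)$ with the semidirect product of $G_0^{\ad}$ and a discrete group \cite[XXIV, 1.3]{SGA3}. Since $M$ is normal and connected, a torsor over it under a discrete group reduces to a finite subgroup \cite[X, 5.14]{SGA3}. Hence $G$ is the twist of $G_0$ by a torsor $P$ under $H=G_0^{\ad}\rtimes\Theta$ for some finite $\Theta$. Embed $H$ into $\GL_{N,\bZ}$ with $N^2$ larger than the relative dimension of $H$. The quotient
\[
B=(\GL_N/H)_\cO
\]
is smooth, has geometrically integral fibers of positive dimension, and is affine by \cite[Theorems 9.4.1 and 9.7.6]{Alp14}. Let $\mathscr G$ be the $B$-group obtained by twisting $G_0$ by the $H$-torsor $\GL_{N,\cO}\to B$.

After we shrink $M$ around the $\pi(p_j)$, the $\GL_N$-torsor induced by $P$ is trivial. Then $P$ is the pullback of $\GL_{N,\cO}\to B$ along some $b\in B(M)$. The orbit map
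\[
\GL_{N,M}\to B\times_\cO M,\qquad g\mapsto gb,
\]
is smooth and surjective. Since $\GL_{N,\cO}\to B$ is equivariant for left translation, the pullbacks of $\mathscr G$ and of $G$ to $\GL_{N,M}$ are isomorphic.

Let $\cO'$ be the semilocal ring of $B$ at the generic points of its closed fibers. It is a semilocal Dedekind domain with infinite residue fields. The integral affine scheme $M'=\GL_{N,M}\times_B\Spec\cO'$ is smooth over $M_{\cO'}$. So $(M',x,f)$ is an admissible triple over $\cO'$, and $G_{M'}$ comes from the $\cO'$-group $\mathscr G_{\cO'}$. The generic point of $\GL_{N,k_{p_j}}$ maps to the generic point of an $\cO$-fiber of $B$, and hence lies in the new hypersurface $X\times_MM'$. The semilocal ring at these points is $R(T)$, where $T$ is the tuple of matrix entries. By Lemma \ref{lem:Nagata}, it is enough to trivialize our torsor over $R(T)$.
\end{proof}

\begin{rem}
For $x=1$ we have $X=M$, so Proposition \ref{prop:constant} and \ref{in:GL} already give the main theorem of \cite{Liu26}.
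\end{rem}

\section{Excision to a hypersurface in an affine space}\label{sec:excision}

The aim of this section is Proposition \ref{prop:affine}, which replaces $M$ by an affine space. Compared with the analogous step of \cite{GL23}, we must keep $x$ as a coordinate and carry $\Delta$ along. We begin with a standard extension lemma.

\begin{lemma}\label{lem:extend}
Let $G$ be a reductive group over an integral Noetherian scheme $W$ and let $U\subset W$ be a regular open. Every generically trivial $G$-torsor over a dense open $\Omega\subset W$ extends to an open that contains $\Omega$ and all the points of $U$ of codimension $\le2$.
\end{lemma}

\begin{proof}
Enlarge $\Omega$ until the torsor extends no further. If a point of $U$ of codimension $\le2$ is missing, then some generic point $\xi$ of $W\setminus\Omega$ is such a point, and $\Omega$ meets $\Spec\sO_{W,\xi}$ in the punctured spectrum. The torsor extends over $\sO_{W,\xi}$, by generic triviality in dimension $1$ and by \ref{in:CTS} in dimension $2$. Spreading out and gluing then enlarges $\Omega$, a contradiction.
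\end{proof}

A polynomial over a semilocal Dedekind domain is \emph{primitive} if its coefficients generate the unit ideal. For a primitive $F\in\cO[z]=\cO[z_1,\dotsc,z_n]$, we put
\[
X_F=\Spec\bigl(\cO[x,y,z]/(xy-F(z))\bigr).
\]

\begin{prop}\label{prop:affine}
It suffices to prove Theorem \ref{thm:main} when $\cO$ is a semilocal domain with infinite residue fields, $R$ is a semilocal ring of $X_F$ for a primitive $F$, and $G$ is a reductive $\cO$-group.
\end{prop}

\begin{proof}
We start in the setting of Proposition \ref{prop:constant}. Let $R$ be the semilocal ring of $X$ at points $p_j$, and spread out the generically trivial torsor $E$ to an open $\Omega\subset X$ that contains them. By replacing $M$ by $M\times\bA^3$ and $p_j$ by $(p_j,0)$, we may assume that $M$ has relative dimension $n+1\ge3$. Choose a finite set $\Sigma$ of closed points of $M$ such that each $\pi(p_j)$ specializes to one of them. We are free to shrink $M$ around $\Sigma$.

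At the points of $\Sigma$ where $x$ vanishes, $dx$ is nonzero. At the others we can make $dx$ nonzero by multiplying $x$ by a function that is a unit at $\Sigma$, because this is a condition on its first order jets there. Such a change does not affect $X$ near $\Sigma$. So we may assume that $x\colon M\to\bA^1_\cO$ is smooth. For $m\in\Sigma$, let $L_m$ be the connected component through $m$ of the fiber of this map. It is integral of dimension $n$. Its generic point $\xi_m$ has codimension $\le2$ in $M$, and $\xi_m\notin\Delta$ because $\Delta$ is a flat divisor in $V(x)$.

Glue $X$ and $M\setminus\Delta$ along $M[1/x]$. By Lemma \ref{lem:extend}, the torsor $E$ extends to an open of this scheme that contains all the $\xi_m$, and by \ref{in:GL} the extension is trivial on an open of $M\setminus\Delta$ that contains all the $\xi_m$. After enlarging $\Omega$, we thus find a closed subscheme $Y\subset M$ such that
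\begin{equation}\label{eq:Y}
\Delta\cup\Sigma\subset Y,\qquad \xi_m\notin Y\ \text{ for } m\in\Sigma,\qquad E\text{ is defined and trivial on }\pi^{-1}(M\setminus Y),
\end{equation}
where the first inclusion is scheme-theoretic.

Let $u_1,\dotsc,u_r$ generate the $\cO$-algebra $\sO(M)$. Take variables $T=(T_{il})$, set $z_i=\sum_lT_{il}u_l$ for $1\le i\le n-1$, and consider
\[
\rho=(x,z_1,\dotsc,z_{n-1})\colon M_{\cO(T)}\to\bA^n_{\cO(T)}.
\]
Fix $m\in\Sigma$. The $du_l$ span the cotangent space at $m$, so $\rho$ is smooth of relative dimension $1$ at $m(T)$. Since $\dim(Y\cap L_m)\le n-1$, the $n-1$ generic hyperplanes through $m$ cut $Y\cap L_m$ in a scheme in which $m$ is isolated. So $\rho|_Y$ is quasi-finite at $m(T)$.

We claim that $\rho(m(T))$ is a closed point. This is clear if $m$ lies in a closed fiber of $M$. Otherwise, $k_m$ is finite over $\Frac(\cO)$ and $\rho(m(T))$ is closed in the generic fiber. If it specialized to a closed fiber, then some valuation ring $\mathcal W$ of $k_m(T)$ would contain $z_1$ and dominate a localization of $\cO(T)$ at a maximal ideal. The residues of the $T_{il}$ would be algebraically independent over the residue field of $\mathcal W\cap k_m$, so the valuation of $z_1$ would be the minimum of the valuations of the $u_l$. Then $\mathcal W$ would contain $\cO[u_1,\dotsc,u_r]=k_m$, and hence $\Frac(\cO)$, which is absurd.

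By Lemma \ref{lem:Nagata}, we may replace $\cO$ by $\cO(T)$, the $p_j$ by the $p_j(T)$, and the $m$ by the $m(T)$. We shrink $M$ so that $\rho$ is a smooth curve on which $Y$ is quasi-finite. Let $A$ be the semilocal ring of $\bA^n_\cO$ at $\rho(\Sigma)$. By the claim, $\Sigma$ lies in the closed fibers of $Y_A$. The residue fields of $A$ are infinite, so \ref{in:emb} gives an affine open $C'\subset M_A$ containing $\Sigma$, and hence the $\pi(p_j)$, and an \'etale map
\[
\varphi\colon C'\to V\subset\Spec A[z_n]\qquad\text{with}\qquad \varphi^{-1}(Y')=Y\cap C'\xrightarrow{\ \sim\ }Y'
\]
for a closed $Y'\subset V$. Note that $V$ is a localization of $\bA^{n+1}_\cO=\Spec\cO[x,z]$ and that $\varphi$ preserves $x$.

Let $\Delta'\subset Y'$ correspond to $\Delta\cap C'$. Then $\varphi^{-1}(\Delta')=\Delta\cap C'$ and the image of $\varphi$ contains $\Delta'$. By \'etale descent, $\Delta'$ is an $\cO$-flat effective Cartier divisor in $V\cap\{x=0\}$. As $\cO[z]$ is factorial, $\Delta'$ is cut out there by a primitive $F\in\cO[z]$. The ideals $(x,f)$ and $(x,\varphi^*F)$ of $C'$ agree, so
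\[
X\times_MC'\cong X_F\times_{\bA^{n+1}_\cO}C'.
\]
We obtain an \'etale map $X\times_MC'\to X_F\times_{\bA^{n+1}_\cO}V$ that is an isomorphism over the preimage of $Y'$. Let $\Omega'$ be the union of the image of $\Omega\times_MC'$ and the preimage of $V\setminus Y'$. By \eqref{eq:Y} and \ref{in:exc}, the torsor $E$ over $\Omega\times_MC'$ descends to a torsor $E'$ over the open $\Omega'$ that is trivial over $V\setminus Y'$. If $E'$ is trivial over the semilocal ring of $X_F$ at the images of the $p_j$, then $E$ is trivial over $R$.
\end{proof}

\section{Torsors on a blowup with one-dimensional fibers}\label{sec:descent}

The goal of this section is the descent statement of Theorem \ref{thm:descent}. Throughout, $A$ is a regular semilocal domain with infinite residue fields, $G$ is a reductive $A$-group, and $x,f\in A$ are such that $x\neq0$ and $f$ is a nonzerodivisor modulo $x$. We put $J=(x,f)$ and $\Delta=\Spec(A/J)$, and we consider the integral scheme
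\[
C=\Bl_J(\Spec A)=\{xY_1=fY_0\}\subset\bP^1_A,\qquad y=Y_1/Y_0.
\]
It equals $\bP^1_\Delta$ over $\Delta$ and maps isomorphically to $\Spec A$ elsewhere. Its fibers over the closed points of $\Delta$ are the \emph{exceptional lines}. We fix a closed embedding $G\subset\GL_{N,A}$, which exists by \cite[Corollary 3.2]{Tho87}; the quotient $\GL_{N,A}/G$ is affine by \cite[Theorems 9.4.1 and 9.7.5]{Alp14}. Given a finite set $\Sigma$ of closed points of $C$, a \emph{modification away from $\Sigma$} of a torsor $\sE$ over $C$ is a torsor over $C$ that is isomorphic to $\sE$ over a dense open containing $\Sigma$.

The following analogue of \cite[Proposition 3.1]{CF23} tells us what the modifications have to achieve.

\begin{lemma}\label{lem:fibers}
A $G$-torsor over $C$ that is geometrically trivial on every exceptional line descends to $A$.
\end{lemma}

\begin{proof}
The sequence $0\to\sO_{\bP^1_A}(-1)\to\sO_{\bP^1_A}\to\sO_C\to0$ gives $H^0(C,\sO_C)=A$. Let $\sV$ be the vector bundle of rank $N$ associated with the torsor. It is trivial on all the closed fibers of $C$. The fibers of $C$ have dimension $\le1$, so coherent $H^2$ vanishes and $H^1$ is right exact. Hence $H^1(C,\sV)=0$ by Nakayama's lemma. If $\fr\subset A$ is the Jacobson radical, then $\fr\sV$ is a quotient of a sum of copies of $\sV$, so $H^1(C,\fr\sV)=0$ as well. Thus, a trivialization of $\sV/\fr\sV$ lifts to a map $\sO_C^N\to\sV$, which is an isomorphism because $C$ is proper.

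Our torsor is therefore the pullback of $\GL_{N,A}\to\GL_{N,A}/G$ along an $A$-map $C\to\GL_{N,A}/G$. The target is affine, so this map factors through $\Spec A$.
\end{proof}

Over an algebraically closed field, every $G$-torsor over $\bP^1$ is the pushout $\lambda(\sO(1))$ of $\sO(1)$ along a cocharacter $\lambda$ of a maximal torus $T$, see \cite[th\'eor\`eme 3.8]{Gil02}. Its adjoint bundle is
\begin{equation}\label{eq:ad}
\textstyle (\Lie(T)\otimes\sO)\oplus\bigoplus_\alpha\sO(\langle\alpha,\lambda\rangle),
\end{equation}
where $\alpha$ runs through the roots. We call a torsor over a projective line \emph{rigid} if $H^1$ of its adjoint bundle vanishes. By \eqref{eq:ad}, this means that $\langle\alpha,\lambda\rangle\in\{-1,0,1\}$ for all $\alpha$.

\begin{lemma}\label{lem:rigid}
Let $\sE$ be a $G$-torsor over $C$ that is trivial over a dense open $U$ meeting every exceptional line, and let $\Sigma\subset C$ be a finite set of closed points. Some modification of $\sE$ away from $\Sigma$ is rigid on every exceptional line and is still trivial over a dense open meeting every exceptional line.
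\end{lemma}

\begin{proof}
Choose a finite \'etale $A$-algebra $A_1$ of degree $d$ that splits $G$. By replacing $A_1$ by a product of copies of itself, we can make $d$ as large as we wish. Since the residue fields are infinite, $A_1$ has a generator $c$, and we may translate $c$ so that the resulting divisor
\[
Y=\Spec A_1\subset\bA^1_A\subset\bP^1_A
\]
avoids any given finite set of points of the closed fibers. So we may assume that $Y\cap C\subset U\setminus\Sigma$. The completion of $\bP^1_A$ along $Y$ has coordinate ring $A_1[\![t]\!]$, where $t=y-c$.

Let $u_\alpha\colon\bG_a\to G_{A_1}$ be the root subgroups of a splitting and let $X_\alpha$ be their derivatives. List as $(\alpha_i,h_i)$, for $1\le i\le r$, all the pairs $(\alpha,1)$ and $(\alpha,u_{-\alpha}(1))$. On every geometric fiber, the vectors $\Ad(h_i)X_{\alpha_i}$ span the same subspace $\fn\subset\Lie(G)$ as the root vectors and the derivatives of the coroots. This $\fn$ is the image of the Lie algebra of the simply connected cover of the derived group. So it is $G$-stable and contains the root spaces of every maximal torus.

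For an $A$-algebra $A'$ and a tuple $b\in(A_1\otimes_AA')^r$, formal gluing along $Y$ by the element
\[
\textstyle\prod_{i=1}^r h_i\,u_{\alpha_i}(b_i/t)\,h_i^{-1}\in G\bigl((A_1\otimes_AA')[t^{-1}]\bigr)
\]
gives a $G$-torsor $\sF_b$ over $\bP^1_{A'}$ with a trivialization away from $Y$. Fix a trivialization of $\sE|_U$ and use it to glue $\sF_b|_{U_{A'}}$ with $\sE|_{(C\setminus Y)_{A'}}$. We obtain a torsor $\sE_b$ over $C_{A'}$, and $\sE_0=\sE$. For $b\in A_1^r$, it is a modification away from $\Sigma$ that is trivial over $U\setminus Y$.

Fix an exceptional line $\bP^1_k$. The $\sE_b$ form a family of torsors on it parametrized by the affine space $\bA^{rd}_k$, and rigidity is an open condition on $b$. Since $k$ is infinite and we may lift $b$ from all the closed points of $\Delta$ simultaneously, it suffices to show that this open is nonempty. For this we may pass to $\ov k$.

Write $\sE|_{\bP^1_{\ov k}}\simeq\lambda(\sO(1))$, let $\ad(\sE)$ be its adjoint bundle, and let $\fn_\sE\subset\ad(\sE)$ be the subbundle given by $\fn$. The image of the Kodaira--Spencer map at $b=0$ is the image of $H^0(\fn_\sE(Y)/\fn_\sE)$ under the connecting map to $H^1(\ad(\sE))$. By \eqref{eq:ad}, the target is the sum of the $H^1(\sO(\langle\alpha,\lambda\rangle))$, and these line bundles lie in $\fn_\sE$. We take $d\ge|\langle\alpha,\lambda\rangle|$ for all $\alpha$ and all the exceptional lines. Then the Kodaira--Spencer map is surjective.

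The stack $\Bun_G$ of $G$-torsors over $\bP^1_{\ov k}$ is smooth of pure dimension $-\dim G$, and we have shown that $\bA^{rd}_{\ov k}\to\Bun_G$ is smooth at the origin. Its image thus contains a nonempty quasi-compact open substack. This substack has only finitely many isomorphism classes of $\ov k$-points, because the splitting types of the associated vector bundles are bounded on it. Comparing dimensions, one of these points, say $\sE'=\lambda'(\sO(1))$, satisfies $\dim\Aut(\sE')=\dim G$. On the other hand, the big cell of $G$ gives an injective morphism
\[
\textstyle T\times\prod_\alpha H^0(\sO(\langle\alpha,\lambda'\rangle))\to\Aut(\sE').
\]
Hence $h^0(\ad(\sE'))\le\dim G=\chi(\ad(\sE'))$, and $\sE'$ is rigid.
\end{proof}

A rigid torsor need not be trivial when $G$ is not simply connected. To remove what remains, we will spread a cocharacter from $\Delta$ to a divisor by means of the following well-known fact.

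\begin{lemma}\label{lem:tori}
Every maximal torus of $G_\Delta$ lifts to a maximal torus of $G$.
\end{lemma}

\begin{proof}
We may assume that $G$ is adjoint. Then the derivative of every root is nonzero on every geometric fiber. Consider the smooth $A$-scheme of pairs $(T,\xi)$, where $T\subset G$ is a maximal torus and $\xi\in\Lie(T)$ is killed by no root on any geometric fiber. Its map $(T,\xi)\mapsto\xi$ to $\Lie(G)$ has bijective differential. It is also injective on geometric points, since $T$ is the identity component of the centralizer of $\xi$. So it is an open immersion with fiberwise dense image.

As the residue fields are infinite, the given torus over $\Delta$ is part of such a pair $(T_\Delta,\xi)$. Lift $\xi$ to an element of $\Lie(G)$ that lies in this open also at the closed points outside $\Delta$. It is then an $A$-point of the open, and its torus lifts $T_\Delta$.
\end{proof}

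\begin{thm}\label{thm:descent}
Let $\sE$ be a $G$-torsor over $C$ that is trivial over a dense open $U$ meeting every exceptional line. For every finite set $\Sigma\subset C$ of closed points, some modification of $\sE$ away from $\Sigma$ descends to $A$.
\end{thm}

\begin{proof}
We may assume that $\Delta\neq\emptyset$ and, by Lemma \ref{lem:rigid}, that $\sE$ is rigid on the exceptional lines. Fix a section $\tau$ of $\sE$ over $U$. Choose $c\in A$ such that, on each exceptional line, the point $y=c$ lies in $U\setminus\Sigma$.

\emph{The cocharacter.} Rigidity implies that, fppf locally on $\Delta$, the torsor $\sE|_{\bP^1_\Delta}$ has the form $\lambda(\sO(1))$. Indeed, split $G$ and choose $\lambda$ according to a geometric closed fiber. The scheme of isomorphisms between $\sE|_{\bP^1_\Delta}$ and $\lambda(\sO(1))$ then has a nonempty fiber there, and it is smooth along that fiber because the obstructions lie in $H^1$ of the adjoint bundle.

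Consequently, the vector bundle $\sV$ of rank $N$ associated with $\sE|_{\bP^1_\Delta}$ is fppf locally on $\Delta$ of the form $\bigoplus_iV_i\otimes\sO(i)$. The subbundles $\bigoplus_{i\ge j}V_i\otimes\sO(i)$ do not depend on this decomposition, so they descend to a filtration of $\sV$. By restricting to the section $y=c$ and using $\tau$, we get a filtration of $\sO_\Delta^N$ that is fppf locally split by a cocharacter of $G$. Its stabilizer $P\subset G_\Delta$ is parabolic. The cocharacters of $G_\Delta$ that split it form a torsor under the unipotent radical $R_u(P)$: such a cocharacter is determined by its centralizer, a Levi subgroup of $P$, which acts faithfully on the associated graded. Since $\Delta$ is affine, this torsor is trivial \cite[XXVI, \S2]{SGA3}. We fix a splitting
\[
\mu\colon\bG_{m,\Delta}\to G_\Delta.
\]

\emph{The divisor.} The centralizer of $\mu$ has a maximal torus \cite[XIV, 3.20]{SGA3}, and Lemma \ref{lem:tori} lifts it to a maximal torus $T\subset G$. Since $A$ is normal, the cocharacter scheme of $T$ is a disjoint union of finite \'etale $A$-schemes \cite[X, 5.14]{SGA3}. Hence there are a finite \'etale $A$-algebra $A_2$, a cocharacter $\mu_2$ of $G_{A_2}$, and an open and closed $\Delta_2\subset\Spec(A_2/JA_2)$ that maps isomorphically to $\Delta$, such that $\mu_2|_{\Delta_2}=\mu$.

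Let $I\subset A_2$ be the ideal of $\Delta_2$. Choose $f_2\in A_2$ that is congruent to $f-cx$ modulo $I^2$ and lies in no maximal ideal outside $\Delta_2$. On a suitable open neighborhood of $\Delta_2$, which then contains $V(f_2)$, we have $I=JA_2$ and
\[
f_2=ax+bf\qquad\text{with}\qquad a\equiv-c,\quad b\equiv1\pmod{I},\qquad b\text{ invertible}.
\]
Over this neighborhood, the function $h=a+by=f_2/x$ on the chart $\{Y_0\neq0\}$ of $C_{A_2}$ cuts out a subscheme
\[
D\cong\Spec(A_2/(f_2)).
\]
The closed fibers of $A_2/(f_2)$ are either zero or residue fields of $A$, so $A\to A_2/(f_2)$ is surjective by Nakayama's lemma. Thus, $D\to C$ is a closed immersion. Its closed points are the points $y=c$ of the exceptional lines, so $D$ lies in $U\setminus\Sigma$. Since $C_{A_2}\to C$ is \'etale, $D$ is open in the preimage of its image. Hence $D$ has an open neighborhood $W\subset U_{A_2}$ on which $h$ is defined and such that $W\to C$ is an isomorphism over $D$.

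By \ref{in:exc}, there is a $G$-torsor $\sE'$ over $C$ that equals $\sE$ over $C\setminus D$ and for which the section $\tau\cdot\mu_2(h)$ over $W\setminus D$ extends over $W$. It is a modification of $\sE$ away from $\Sigma$.

\emph{The new fibers.} By Lemma \ref{lem:fibers}, it remains to show that $\sE'$ is trivial on each geometric exceptional line $\bP^1_{\ov k}$. There $h$ restricts to the local parameter $t=y-c$. Choose an isomorphism $\sE\simeq\lambda(\sO(1))$ on this line, and let $\tau_0$ be the section near $t=0$ given by a local generator of $\sO(1)$. Write $\tau=\tau_0\,g(t)$ with $g(t)\in G(\ov k[\![t]\!])$.

By construction, $g(0)\mu g(0)^{-1}$ and $\lambda$ split the same filtration. So they are conjugate by a product of elements of the root groups with $\langle\alpha,\lambda\rangle=1$. Since $\sO(1)$ is globally generated, such a product is the value at $t=0$ of an automorphism of $\lambda(\sO(1))$. By changing our isomorphism, we may therefore assume that $g(0)\mu g(0)^{-1}=\lambda$. With $g_1(t)=g(t)g(0)^{-1}$, we then have
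\[
\tau\,\mu(t)=\tau_0\,\lambda(t)\cdot\bigl(\lambda(t)^{-1}g_1(t)\lambda(t)\bigr)\,g(0).
\]
The element $g_1(t)$ is congruent to $1$ modulo $t$, so it lies in the big cell and its root coordinates are divisible by $t$. As $|\langle\alpha,\lambda\rangle|\le1$ for all $\alpha$, the factor in parentheses lies in $G(\ov k[\![t]\!])$. Thus, $\tau_0\lambda(t)$ extends to a section of $\sE'$ at $t=0$. In other words, $\sE'$ is the pushout along $\lambda$ of the trivial line bundle $\sO(1)(-[c])$.
\end{proof}

\section{Grothendieck--Serre for $xy=f$}\label{sec:proof}

To apply Theorem \ref{thm:descent}, we need the torsor on entire exceptional lines, whereas Lemma \ref{lem:extend} only extends it across codimension $2$. A generic shear bridges this gap.

\begin{thm}\label{thm:final}
For $S$, $x$, $f$, $R$, and $G$ as in Theorem \ref{thm:main}, every generically trivial $G$-torsor $E$ over $R$ is trivial.
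\end{thm}

\begin{proof}
By Proposition \ref{prop:affine}, we may assume that $G$ is defined over a semilocal Dedekind domain $\cO$ with infinite residue fields and that $R$ is the semilocal ring of $X_F$ at points $p_j$, with $F\in\cO[z_1,\dotsc,z_n]$ primitive. We have $X_F[1/y]=\Spec\cO[y^{\pm1},z]$. Let $X^+$ be the integral scheme obtained by gluing $X_F$ and
\[
U=\Spec\cO[s,v_1,\dotsc,v_n]
\]
along $X_F[1/y]\cong U[1/s]$, where $s=1/y$ and $v=z/y$. By spreading out and Lemma \ref{lem:extend}, the torsor $E$ extends to an open $\Omega\subset X^+$ that contains the $p_j$ and all the points of $U$ of codimension $\le2$.

Take variables $w=(w_1,\dotsc,w_n)$. Over $M'=\Spec\cO(w)[x',z'_1,\dotsc,z'_n]$, consider the blowup
\[
C'=\{x'Y_1=F(z')Y_0\}\subset\bP^1_{M'}.
\]
We define an $\cO$-morphism $\psi\colon C'\to X^+$. On the chart with coordinate $y=Y_1/Y_0$, it is the map to $X_F$ that preserves $y$ and is given by
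\begin{equation}\label{eq:shear}
z=z'-yw,\qquad x=x'+\frac{F(z'-yw)-F(z')}{y}.
\end{equation}
The fraction is a polynomial, and $x'y=F(z')$ gives $xy=F(z)$. On the chart with coordinate $s=Y_0/Y_1$, it is the map to $U$ that preserves $s$ and is given by
\begin{equation}\label{eq:shear-infty}
v=sz'-w.
\end{equation}
These formulas agree on the overlap. Moreover, \eqref{eq:shear} is invertible and identifies the first chart with $(X_F)_{\cO(w)}$. We view the points $p_j(w)$ as points of $C'$, let $q_j\in M'$ be their images, and let $A$ be the semilocal ring of $M'$ at the $q_j$.

We claim that $\psi$ maps the fiber of $C'$ over each $q_j$ into $\Omega$. If this fiber is a single point, then that point is $p_j(w)$, which maps to $p_j$. Otherwise, the fiber is a projective line and $F(z')$ vanishes at $p_j(w)$. Put $k=k_{p_j}$ and let $y_j\in k$ and $\zeta\in k^n$ be the values of $y$ and $z$ at $p_j$. The value of $z'$ at $p_j(w)$ is $\zeta+y_jw$. Since $F$ is nonzero in $k[z]$, the equality $F(\zeta+y_jw)=0$ forces $y_j=0$. So $p_j(w)$ is the point $y=0$ of the fiber, and $z'=\zeta$ along the fiber. After extending scalars to $k(w)$, the rest of the fiber is $\Spec k(w)[s]$, and by \eqref{eq:shear-infty} it maps to $U$ through
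\[
\Spec k(w)[s]\to\Spec k[w,s]\xrightarrow{\ \sim\ }U_k\to U,\qquad\text{where the isomorphism is } v=s\zeta-w.
\]
The points of $\Spec k(w)[s]$ have codimension $\le1$ in $\Spec k[w,s]$. Their images thus have codimension $\le1$ in an $\cO$-fiber of $U$, and codimension $\le2$ in $U$. So they lie in $\Omega$, as claimed.

Let $C=C'\times_{M'}\Spec A$. By the claim and properness, $\psi$ maps all of $C$ into $\Omega$. We obtain a generically trivial $G$-torsor $\sE=\psi^*E$ over $C$. The chart $\{Y_1\neq0\}$ of $C'$ is the smooth scheme $\Spec\cO(w)[s,z']$ and contains the generic points of the exceptional lines. By \ref{in:GL}, the torsor $\sE$ is trivial over a dense open that contains these points.

Let $\Sigma\subset C$ consist of one closed specialization of each $p_j(w)$. By Theorem \ref{thm:descent}, over a dense open that contains $\Sigma$, and hence the $p_j(w)$, the torsor $\sE$ is isomorphic to the pullback of a $G$-torsor over $A$. The latter is generically trivial because $C\to\Spec A$ is birational, so it is trivial by \ref{in:GL}. Thus, $E$ is trivial over the semilocal ring at the $p_j(w)$, which is $R(w)$. By Lemma \ref{lem:Nagata}, it is trivial over $R$.
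\end{proof}

\begin{cor}\label{cor:blowup}
Let $M$ be a smooth scheme over a Dedekind ring $\cO$, let $M_0\subset M$ be a smooth closed subscheme, let $Z\subset M_0$ be an $\cO$-flat effective Cartier divisor, and let $G$ be a reductive $M$-group. Every generically trivial $G$-torsor over an open of $\Bl_Z(M)$ is Zariski locally trivial.
\end{cor}

\begin{proof}
At the points where $\Bl_Z(M)$ is $\cO$-smooth, this is Theorem \ref{thm:final} with $x=1$. So fix a point over some $m\in Z$. Near $m$, write $M_0=V(x_1,\dotsc,x_e)$ with independent differentials $dx_i$, and $Z=V(x_1,\dotsc,x_e,f)$. By adding to $f$ a linear combination of the $x_i$, we may assume that $df$ is either zero at $m$ or independent of the $dx_i$ there. The chart of the blowup on which $f$ generates the exceptional ideal is cut out by the equations $x_i=s_if$, so it is smooth over $m$ by the Jacobian criterion.

The chart on which $x_i$ generates the exceptional ideal is $\Spec(S[y]/(x_iy-f))$, where $\Spec S$ is the corresponding chart of the smooth scheme $\Bl_{M_0}(M)$. The divisor $\Spec(S/(x_i))$ is an affine space over an open of $M_0$. So it is smooth, $f$ is a nonzerodivisor on its $\cO$-fibers, and Theorem \ref{thm:final} applies.
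\end{proof}

\section{The limits of the theorem}\label{sec:limits}

We close by showing that two natural strengthenings of Theorem \ref{thm:main} are false. The first example uses the same mechanism as \cite{Oja74}.

\begin{prop}\label{prop:R-groups}
Let $R$ be the local ring at the vertex of the cone $xy=z^2$ over $\bC$. Some reductive $R$-group has a torsor over $R$ that is generically trivial but not trivial.
\end{prop}

\begin{proof}
Let $\iota$ be the involution of $B=\bC[u^{\pm1},v^{\pm1}]$ that inverts $u$ and $v$. Put
\[
x=(u-u^{-1})^2,\qquad y=(v-v^{-1})^2,\qquad z=(u-u^{-1})(v-v^{-1}).
\]
The ring of invariants $B^\iota$ is obtained from $\bC[x,y,z]/(xy-z^2)$ by adjoining $u+u^{-1}=\sqrt{x+4}$ and $v+v^{-1}=\sqrt{y+4}$. Thus, the semilocal ring $\wt R$ of $\Spec B^\iota$ at the four fixed points of $\iota$ is finite \'etale of degree $4$ over $R$.

For the two-dimensional normal domain $\wt R$, the comparison of Cartier and Weil divisors in the \'etale topology \cite[\S1]{Gro68} gives an exact sequence
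\[
\textstyle\Cl(\wt R)\to\bigoplus_\fm\Cl(\wt R_\fm^{\mathrm{sh}})\to H^2(\wt R,\bG_m)\to H^2(\Frac(\wt R),\bG_m).
\]
The four singularities are of type $A_1$, so the second term is $(\bZ/2)^4$. The first term is a quotient of $\Cl(B^\iota)$. Since $B$ is factorial and is \'etale over $B^\iota$ in codimension one,
\[
\Cl(B^\iota)\cong H^1(\langle\iota\rangle,B^\times)=H^1(\langle\iota\rangle,\bC^\times\times u^\bZ\times v^\bZ)\cong(\bZ/2)^3.
\]
So $H^2(\wt R,\bG_m)$ has a nonzero $2$-torsion class that vanishes generically. On an affine scheme, every torsion class comes from an Azumaya algebra \cite[Chapter II, Theorem 1]{Gab81}. We obtain, for some $n$, a nontrivial generically trivial $\PGL_n$-torsor over $\wt R$. Its restriction of scalars is such a torsor over $R$ under the reductive group $\Res_{\wt R/R}(\PGL_n)$.
\end{proof}

The same proof shows that the conclusion of Theorem \ref{thm:main} does not pass to finite \'etale covers of $R$, even for split groups. It is therefore a property of the algebraic equation $xy=f$, and cannot be deduced from the \'etale local type of the singularities alone.

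\begin{eg}
The assumption that $S/(x)$ is unramified cannot be omitted. Take $S=\bR[a,b,c]$, $x=a^2+b^2$, and $f=c^2$, and let $R$ be the local ring of $S[y]/(xy-f)$ at the point $a=b=c=0$, $y=-1$. The quaternion algebra $(-1,y)$ over $R$ splits over $\Frac(R)$, because $y=c^2/(a^2+b^2)$ is a sum of two squares there. Its closed fiber is the algebra of Hamilton quaternions. So it defines a generically trivial $\PGL_2$-torsor that is not trivial.
\end{eg}

\end{document}
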